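\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title[The density version of Waring's problem over cyclic groups]{On the density version of Waring's problem over cyclic groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Lim's sharp density theorem for sums of $s\geq 5$ squares in cyclic groups. The same proof covers $k$-th powers for every $k$, still with five variables.
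\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}

The density version of an additive problem asks what proportion of the possible summands must be kept for the problem to remain soluble. For sums of three primes, Li and Pan \cite{LP} showed that any relative lower density above $2/3$ is enough, and Shao \cite{Shao} found the sharp threshold $5/8$. Salmensuu \cite{Sal} took up the question for Waring's problem. Recent results for squares and prime squares in the integers can be found in \cite{LMRV} and \cite{Zhao}.

Over cyclic groups, the sharp threshold for squares was determined by Lim. Write $(\Z/W)^{(k)}=\{x^k:x\in\Z/W\}$, so that powers of non-units are included. The main theorem of \cite{Lim} reads as follows.

\begin{thm}[{\cite[Theorem 1.1]{Lim}}]\label{squares}
For every integer $s\geq5$ and every $\theta\in(1/s,1]$ there are constants $M(s,\theta)$ and $c(s,\theta)>0$ with the following property. If all prime factors of $W$ are at least $M(s,\theta)$, and $A\subseteq(\Z/W)^{(2)}$ has $|A|\geq\theta|(\Z/W)^{(2)}|$, then every $y\in\Z/W$ satisfies
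\[
|\{(x_1,\dots,x_s)\in A^s:x_1+\dots+x_s=y\}|\geq c(s,\theta)\,W^{-1}|(\Z/W)^{(2)}|^s.
\]
In particular, every $y$ is a sum of $s$ elements of $A$.
\end{thm}

\begin{rem}
Examples in \cite[Remark 1.2 and Theorem 1.3]{Lim} show that small prime factors cannot be allowed and that $1/s$ cannot be lowered. The main difficulty is that $W$ may have arbitrarily many prime factors, so the squares may be arbitrarily sparse in $\Z/W$.
\end{rem}

The purpose of this paper is to give a simpler proof of Theorem \ref{squares}. From number theory it uses only the Chinese remainder theorem, Hensel's lemma and the absolute value of a Gauss sum modulo a prime. It quotes no restriction theorem and no sumset theorem. Since nothing in it is special to squares, we write it for $k$-th powers. Theorem \ref{squares} is the case $k=2$ of the next statement.

\begin{thm}\label{main}
Let $k\geq2$ and $s\geq5$ be integers, let $\theta\in(1/s,1]$, and put
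\[
c=\frac12\left(\frac{(\theta-1/s)^2}{8}\right)^{s-1}.
\]
There is a constant $M=M(k,s,\theta)$ with the following property. If all prime factors of $W$ are at least $M$, and $A\subseteq(\Z/W)^{(k)}$ has $|A|\geq\theta|(\Z/W)^{(k)}|$, then every $y\in\Z/W$ satisfies
\[
|\{(x_1,\dots,x_s)\in A^s:x_1+\dots+x_s=y\}|\geq c\,W^{-1}|(\Z/W)^{(k)}|^s.
\]
\end{thm}

An extension to higher powers was anticipated in \cite[Section 1.3]{Lim}. The closest later work is by Chow, Lim and Mudgal \cite{CLM}. They obtain the threshold $1/s$ for all $k$ and all $s\geq3$, with density measured on the set of roots. However, they need the number of prime factors of $W$ and their exponents to be bounded, so their result does not contain Theorem \ref{squares}. To our knowledge, Lim's is the only earlier proof of the full statement. We do not consider the Waring--Goldbach results of \cite{Lim}, which are independent of Theorem \ref{squares}.

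\subsection{Sketch of the proof}

As in \cite{Lim}, a restriction estimate is used to transfer the problem to a sumset problem for dense functions. These two inputs account for most of the work there, and we prove each by a different and much shorter argument.

\emph{Restriction.} One needs an $\ell^q$ estimate modulo $p^n$ with constant $1+O(p^{1-q/2})$, so that the product over $p$ converges when $q>4$. Lim proves an asymptotically sharp fourth moment bound by counting solutions of $a^2-b^2=l$, and then analyses the near-extremizers to pass to $q>4$. Both steps are done for Hilbert space valued functions, to make the constants multiplicative. We use no fourth moment and no vector-valued functions. Instead we look at the \emph{second largest} Fourier coefficient. If it is $O(p^{-1/2})$, then Parseval's identity already gives the estimate. If it is larger, then Bessel's inequality gives the estimate with constant $1$. We put the same exponent on both sides of the inequality, so multiplicativity is just an interchange of sums.

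\emph{Sumsets.} Both \cite{Lim} and \cite{CLM} rely on the Pollard--Kneser theorem of Green and Ruzsa \cite[Proposition 6.1]{GR}, followed by an induction on $s$ through sets of popular sums. We replace the theorem and the induction by one extremal argument. In a suitably chosen minimizer of $g_1*\dots*g_s(y)$, the function $g_1$ turns out to be identically $1$, and then the convolution is a product of means. This works directly with $[0,1]$-valued functions, so the transference step needs no passage to level sets.

\subsection{Future directions}

Our argument says nothing about $s=3$ or $s=4$ when $W$ has many prime factors, because the product over primes diverges at $q=4$. It also gives a value of $M$ that is exponential in a power of $1/c$. It would be interesting to know whether a polynomial bound holds.

\subsection{Road map}

Section \ref{sec: prelim} contains the one arithmetic fact that we need, along with notation. The restriction estimate is proved in Section \ref{sec: restriction} and the sumset estimate in Section \ref{sec: sumsets}. Section \ref{sec: transference} combines them to prove Theorem \ref{main}.

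\subsection{Acknowledgments}

Several ideas below come from earlier work. The overall plan is Lim's, and so is the idea of multiplying local restriction constants of size $1+O(p^{1-q/2})$; Lim credits Tao with insights on these estimates. Bessel's inequality for almost orthogonal systems goes back to Boas \cite{Boas} and Bellman \cite{Bellman}. Almost orthogonality is a standard route to restriction estimates. For instance, Prendiville \cite[Section 2]{Pre} uses it on Fourier uniform sets, with a loss of a constant factor that we could not afford at every prime. The operation in Section \ref{sec: sumsets} is a version for functions of the Dyson transform (see \cite{Nat}). For sets, identity \eqref{dyson} underlies the theorems of Pollard \cite{Pollard} and of Green and Ruzsa, and similar intersection and union arguments are familiar from Kneser's inequality in connected groups (see \cite{Tao}). Section \ref{sec: transference} is Green's transference argument \cite{Green} in a condensed form.

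\section{Preliminaries}\label{sec: prelim}

\subsection{Powers in $\Z/W$}

Fix $k\geq2$ and put $K=4k$. We write $\E_{x\in X}$ for the average over a finite set $X$, and $\E[f]$ for the average of a function $f$ over all of $\Z/W$. With $e_W(x)=e^{2\pi ix/W}$, the Fourier transform is
\[
\widehat f(\xi)=\E_{x\in\Z/W}f(x)e_W(-x\xi).
\]
Abbreviate $(\Z/W)^{(k)}$ to $Q_W$, and let
\[
\nu_W=\frac{W}{|Q_W|}1_{Q_W},
\]
which has mean $1$. If $W_1$ and $W_2$ are coprime, the Chinese remainder theorem identifies $Q_{W_1W_2}$ with $Q_{W_1}\times Q_{W_2}$. It also identifies the additive characters of $\Z/W_1W_2$ with the products of a character of $\Z/W_1$ and a character of $\Z/W_2$.

\begin{prop}\label{gauss}
For every prime $p>k$ and every $n\geq1$,
\begin{equation}\label{local}
\nu_{p^n}\leq K\qquad\text{and}\qquad|\widehat{\nu_{p^n}}(\xi)|\leq Kp^{-1/2}\quad(\xi\neq0).
\end{equation}
Consequently, if all prime factors of $W$ are at least $M>k$, then $|\widehat{\nu_W}(\xi)|\leq KM^{-1/2}$ for $\xi\neq0$.
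\end{prop}

\begin{proof}
Since $p\nmid k$, Hensel's lemma shows that a unit is a $k$-th power modulo $p^n$ exactly when it is one modulo $p$. With $d=(k,p-1)$, we therefore have
\[
1_{Q_{p^n}}=\frac1d\sum_{\chi}\chi+1_Y,
\]
where $\chi$ runs over the $d$ Dirichlet characters modulo $p$ of order dividing $d$, and $Y$ is a set of multiples of $p$. In particular $|Q_{p^n}|/p^n\geq(1-1/p)/d\geq1/(2k)$, which gives the first bound.

Let $\xi\neq0$. As $\chi$ has period $p$, the coefficient $\widehat\chi(\xi)$ vanishes unless $\xi=p^{n-1}t$ with $p\nmid t$. In that case $p\widehat\chi(\xi)$ is the Gauss sum $\sum_{x\bmod p}\chi(x)e_p(-tx)$, whose absolute value is $1$ for principal $\chi$ and $\sqrt p$ otherwise \cite[Section 3.4]{IK}. Hence $|\widehat{1_{Q_{p^n}}}(\xi)|\leq p^{-1/2}+p^{-1}\leq2p^{-1/2}$, and dividing by $|Q_{p^n}|/p^n$ gives the second bound.

Finally, $\widehat{\nu_W}(\xi)$ is a product of one Fourier coefficient of $\nu_{p^n}$ for each $p^n\,\|\,W$. All factors have absolute value at most $1$, and if $\xi\neq0$ then one of them is taken at a nonzero frequency.
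\end{proof}

\subsection{Other notation}

Convolution is normalized by $f*g(y)=\E_{x\in\Z/W}f(x)g(y-x)$, and $f^{*s}$ is the convolution of $s$ copies of $f$. Thus
\[
\widehat{f*g}=\widehat f\,\widehat g,\qquad f(x)=\sum_\xi\widehat f(\xi)e_W(x\xi),\qquad\sum_\xi|\widehat f(\xi)|^2=\E[|f|^2].
\]
Translates are written $\tau_tf(x)=f(x+t)$.

\section{Restriction Estimates}\label{sec: restriction}

Throughout this section $q>4$ is a fixed real number. Only $q=9/2$ is used later.

\begin{defn}
Let $C_q(W)$ be the least number such that every $f:\Z/W\to\C$ satisfies
\[
\sum_{\xi\in\Z/W}\big|\E_{x\in Q_W}f(x)e_W(-x\xi)\big|^q\leq C_q(W)\,\E_{x\in Q_W}|f(x)|^q.
\]
\end{defn}

The average on the left is $\widehat{f\nu_W}(\xi)$. Our aim is the following uniform bound.

\begin{thm}\label{restriction}
There is a constant $C(k,q)$ such that $C_q(W)\leq C(k,q)$ whenever all prime factors of $W$ exceed $k$.
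\end{thm}

We begin by reducing to prime powers.

\begin{lem}\label{product}
If $W_1$ and $W_2$ are coprime, then $C_q(W_1W_2)\leq C_q(W_1)C_q(W_2)$.
\end{lem}

\begin{proof}
Let $x_i$ range over $Q_{W_i}$ and $\gamma_i$ over the characters of $\Z/W_i$. Applying the definition in $x_2$ and then in $x_1$ gives
\begin{align*}
\sum_{\gamma_1,\gamma_2}\big|\E_{x_1,x_2}f(x_1,x_2)\gamma_1(x_1)\gamma_2(x_2)\big|^q
&\leq C_q(W_2)\,\E_{x_2}\sum_{\gamma_1}\big|\E_{x_1}f(x_1,x_2)\gamma_1(x_1)\big|^q\\
&\leq C_q(W_1)C_q(W_2)\,\E_{x_1,x_2}|f(x_1,x_2)|^q.\qedhere
\end{align*}
\end{proof}

The estimate for prime powers uses nothing about $Q_{p^n}$ beyond \eqref{local}.

\begin{prop}\label{prime power}
For every prime $p>k$ and every $n\geq1$, we have $C_q(p^n)\leq1+O_{k,q}(p^{1-q/2})$.
\end{prop}

\begin{proof}
Put $\langle f,g\rangle=\E_{x\in Q_{p^n}}f(x)\overline{g(x)}$ and $\epsilon=Kp^{-1/2}$. Normalize $f$ so that $\E_{x\in Q_{p^n}}|f(x)|^q=1$, which implies $\langle f,f\rangle\leq1$. List the characters $\gamma_1,\gamma_2,\dots$ of $\Z/p^n$ so that the numbers $\alpha_j=|\langle f,\gamma_j\rangle|$ are non-increasing. We must bound $\sum_j\alpha_j^q$. By the Cauchy--Schwarz inequality, Parseval's identity and \eqref{local},
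\begin{equation}\label{parseval}
\alpha_1\leq1,\qquad\sum_j\alpha_j^2=\E[|f\nu_{p^n}|^2]\leq K.
\end{equation}
Fix an integer $L=L(k,q)\geq2$ with $K(K/L)^{(q-4)/2}\leq1/6$.

\medskip
\noindent\textbf{Case 1:} $\alpha_2\leq6L^2\epsilon$. By \eqref{parseval},
\[
\sum_j\alpha_j^q\leq1+K\alpha_2^{q-2}\leq1+O_{k,q}(p^{1-q/2}).
\]

\noindent\textbf{Case 2:} $\alpha_2>6L^2\epsilon$. Let $P=\sum_{j\leq L}\langle f,\gamma_j\rangle\gamma_j$, where the sum is over all characters if there are fewer than $L$. For $i\neq j$ we have $|\langle\gamma_i,\gamma_j\rangle|\leq\epsilon$ by \eqref{local}, and $\alpha_i\alpha_j\leq\alpha_1\alpha_2\leq\alpha_2$. Expanding the inequality $\langle f-P,f-P\rangle\geq0$ therefore gives
\[
\sum_{j\leq L}\alpha_j^2\leq1+L^2\epsilon\alpha_2\leq1+\frac{\alpha_2^2}{6}.
\]
In particular $2\alpha_2^2\leq7/6$, so $\alpha_2^q\leq\alpha_2^4\leq\frac23\alpha_2^2$. Using $\alpha_j^q\leq\alpha_j^2$ for the other indices, we obtain
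\[
\sum_{j\leq L}\alpha_j^q\leq\sum_{j\leq L}\alpha_j^2-\frac{\alpha_2^2}{3}\leq1-\frac{\alpha_2^2}{6}.
\]
For $j>L$ we have $\alpha_j\leq\alpha_2$, and also $\alpha_j^2\leq K/L$ by \eqref{parseval}. Hence
\[
\sum_{j>L}\alpha_j^q\leq\alpha_2^2\,(K/L)^{(q-4)/2}\sum_j\alpha_j^2\leq\frac{\alpha_2^2}{6}.
\]
Adding the last two bounds gives $\sum_j\alpha_j^q\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{restriction}]
Lemma \ref{product} and Proposition \ref{prime power} give $C_q(W)\leq\prod_{p\mid W}\big(1+O_{k,q}(p^{1-q/2})\big)$. This is bounded independently of $W$, since $1-q/2<-1$.
\end{proof}

\section{Sumsets of Dense Subsets of $\Z/W$}\label{sec: sumsets}

Next we solve the dense problem. The following is a form for functions of \cite[Theorem 4.1]{Lim}, whose prime case is due to Li and Pan \cite{LP}.

\begin{thm}\label{sumsets}
Let $s\geq2$, $0<\eta\leq1$ and $\lambda=\eta^2/2$, and suppose that all prime factors of $W$ exceed $2/\eta$. If $g_1,\dots,g_s:\Z/W\to[0,1]$ satisfy
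\begin{equation}\label{admissible}
\E[g_1]+\dots+\E[g_s]\geq1+s\eta\qquad\text{and}\qquad\E[g_j]\geq\lambda\quad(1\leq j\leq s),
\end{equation}
then $g_1*\dots*g_s(y)\geq\lambda^{s-1}$ for every $y\in\Z/W$.
\end{thm}

\begin{proof}
Fix $y$. The tuples of $[0,1]$-valued functions satisfying \eqref{admissible} form a compact set. Among those that minimize $g_1*\dots*g_s(y)$, choose one with $\E[g_1]$ as large as possible. It suffices to show that $g_1$ is identically $1$, because the minimum is then $\E[g_2]\cdots\E[g_s]\geq\lambda^{s-1}$.

By symmetry $g_1$ has the largest mean in the tuple, and we may assume that $g_2$ has the next largest. Write $f=g_1$ and $g=g_2$. Since $\E[f]\leq1$, condition \eqref{admissible} gives $\E[f]\geq\E[g]\geq\eta$. Define
\[
T=\{t\in\Z/W:\E[f\cdot\tau_tg]\geq\lambda\},\qquad U=\{u\in\Z/W:\E[g\cdot\tau_ug]\geq\lambda\}.
\]
The average of $\E[f\cdot\tau_tg]$ over $t$ is $\E[f]\E[g]\geq\eta^2$, so $T$ is nonempty. We claim that
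\begin{equation}\label{claim}
f=1\text{ on the support of }\tau_tg\text{ for every }t\in T.
\end{equation}
To see this, let $h=\tau_tg$. By bilinearity,
\begin{equation}\label{dyson}
f*h=(f+h-fh)*(fh)+(f-fh)*(h-fh),
\end{equation}
and the last term is nonnegative. So the $[0,1]$-valued functions $f'=f+h-fh$ and $g'=\tau_{-t}(fh)$ satisfy $f'*g'\leq f*g$ pointwise. Their means add up to $\E[f]+\E[g]$, and both are at least $\lambda$, because $f'\geq f$ and $t\in T$. Thus $(f',g',g_3,\dots,g_s)$ is another minimizer. The maximality of $\E[f]$ forces $f'=f$, that is, $h(1-f)=0$. This proves \eqref{claim}.

If $t\in T$ and $u\in U$, then $f\geq\tau_tg$ by \eqref{claim}, and so
\[
\E[f\cdot\tau_{t+u}g]\geq\E[\tau_tg\cdot\tau_{t+u}g]=\E[g\cdot\tau_ug]\geq\lambda.
\]
Hence $T+U\subseteq T$. The quantity $\E[g\cdot\tau_ug]$ is at most $\E[g]$, and its average over $u$ is $\E[g]^2$. Therefore $\E[g]^2\leq\E[g]\,|U|/W+\lambda$, which gives $|U|/W\geq\eta/2$. Every proper subgroup of $\Z/W$ has index greater than $2/\eta$, so $U$ generates $\Z/W$. It follows that $T=\Z/W$. As $g$ is not identically zero, \eqref{claim} now shows that $f=1$ everywhere.
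\end{proof}

\section{Transference Principle}\label{sec: transference}

Let $s$, $\theta$ and $A$ be as in Theorem \ref{main}, and suppose that all prime factors of $W$ are at least $M$. The number $M>k$ and an integer $N\geq8$ will be fixed at the end. Let $C=C(k,9/2)$ be the constant in Theorem \ref{restriction}. We smooth $A$ in four steps.
\begin{itemize}
\item Put $a=1_A\nu_W$. Then $\E[a]\geq\theta$ and $|\widehat a|\leq1$. Theorem \ref{restriction} with $f=1_A$ gives
\begin{equation}\label{moment}
\sum_\xi|\widehat a(\xi)|^{9/2}\leq C.
\end{equation}
\item Put $R=\{\xi:|\widehat a(\xi)|>1/N\}$. By \eqref{moment}, $|R|\leq CN^{9/2}$.
\item Cut $\R/\Z$ into $N$ arcs of length $1/N$, and classify each $x\in\Z/W$ by the arcs containing the points $x\xi/W$ for $\xi\in R$. Let $B$ be a largest class, so that $|B|\geq WN^{-|R|}$.
\item Put $a'(x)=\E_{b,b'\in B}\,a(x+b-b')$. Then $\E[a']=\E[a]$ and $\widehat{a'}=m\widehat a$, where
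\[
m(\xi)=\big|\E_{b\in B}\,e_W(b\xi)\big|^2=\E_{b,b'\in B}\cos\big(2\pi(b-b')\xi/W\big)\in[0,1].
\]
\end{itemize}

The smoothing has little effect on the number of representations.

\begin{prop}\label{close}
For every $y\in\Z/W$, we have $|a^{*s}(y)-(a')^{*s}(y)|\leq sCN^{-1/2}$.
\end{prop}

\begin{proof}
For $\xi\in R$, the choice of $B$ gives $1-m(\xi)\leq2\pi^2/N^2\leq N^{-1/2}$. For $\xi\notin R$, we have $|\widehat a(\xi)|^{1/2}\leq N^{-1/2}$. In both cases $|\widehat a(\xi)|^{1/2}(1-m(\xi))\leq N^{-1/2}$. By Fourier inversion, the assumption $s\geq5$ and \eqref{moment},
\[
|a^{*s}(y)-(a')^{*s}(y)|\leq\sum_\xi|\widehat a(\xi)|^s\big(1-m(\xi)^s\big)\leq s\sum_\xi|\widehat a(\xi)|^5\big(1-m(\xi)\big)\leq sCN^{-1/2}.\qedhere
\]
\end{proof}

The smoothed function is also almost bounded by $1$ once $M$ is large.

\begin{prop}\label{bounded}
For every $x\in\Z/W$, we have $0\leq a'(x)\leq1+KM^{-1/2}N^{|R|}$.
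\end{prop}

\begin{proof}
Parseval's identity gives $\sum_\xi m(\xi)=W/|B|\leq N^{|R|}$. Since $0\leq a\leq\nu_W$,
\[
0\leq a'(x)\leq\E_{b,b'\in B}\,\nu_W(x+b-b')=\sum_\xi m(\xi)\widehat{\nu_W}(\xi)e_W(x\xi).
\]
The term $\xi=0$ equals $1$. By Proposition \ref{gauss}, the others contribute at most $KM^{-1/2}N^{|R|}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{squares}]
Let $\eta=(\theta-1/s)/2$, so that $2c=(\eta^2/2)^{s-1}$. Choose $N\geq8$ and then $M>\max\{k,2/\eta\}$ so large that
\[
sCN^{-1/2}\leq c\qquad\text{and}\qquad KM^{-1/2}N^{CN^{9/2}}\leq\eta.
\]
Both depend only on $k$, $s$ and $\theta$. By Proposition \ref{bounded}, the function $g=a'/(1+\eta)$ takes values in $[0,1]$, and
\[
\E[g]\geq\frac{\theta}{1+\eta}\geq\theta-\eta=\frac1s+\eta.
\]
Theorem \ref{sumsets} with $g_1=\dots=g_s=g$ gives $(a')^{*s}(y)\geq g^{*s}(y)\geq2c$ for every $y$. Proposition \ref{close} then gives $a^{*s}(y)\geq c$. This is the required bound, because
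\[
a^{*s}(y)=\frac{W}{|Q_W|^s}\,|\{(x_1,\dots,x_s)\in A^s:x_1+\dots+x_s=y\}|.
\]
Theorem \ref{main} is proved, and taking $k=2$ gives Theorem \ref{squares}.
\end{proof}

\end{document}
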